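# A short proof that $K_r$-minor-free graphs are generically stress-free

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nevo proved that for $2\le r\le 6$, every graph with no $K_r$ minor is generically $(r-2)$-stress free. His proof, and the later one of Albar and Gonçalves, rely on Mader's extremal theorem and Wagner's structure theorem. We give a one-page proof from first principles. The new step is to grow a connected set until it dominates the graph and then look at a vertex that was dominated last. A further page gives the case $r=7$, previously proved with a computer. The theorem is false for $r\ge8$. Mader's theorem follows as a corollary, as Nevo had asked.

## 1. Introduction

Graphs are finite and simple. A *placement* of $G=(V,E)$ is a map $p:V\to\mathbb R^d$. A *stress* of $p$ is a system of real weights $\omega_{ab}=\omega_{ba}$ on the edges such that

$$\sum_{b\in N(a)}\omega_{ab}\,(p_b-p_a)=0\qquad\text{for every }a\in V. \tag{1}$$

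The graph is *generically $d$-stress free* if the placements with no nonzero stress form an open dense set. It suffices to find one such placement. Indeed, some $|E|\times|E|$ subdeterminant of the system (1) is then a nonzero polynomial in $p$.

**Theorem A** (Nevo [11] for $r\le6$; Albar and Gonçalves [1] for $r=7$). *For $2\le r\le7$, every graph with no $K_r$ minor is generically $(r-2)$-stress free.*

The case $r=5$ contains Gluck's theorem that planar graphs are generically 3-stress free. The case $r=6$ shows that linklessly embeddable graphs are generically 4-stress free. For $r\ge8$, the graph $K_{2,2,2,2,2}$ and its iterated cones are counterexamples [11].

Call a graph *$d$-rich* if it has an edge and every edge lies in at least $d$ triangles. In such a graph, every nonempty neighbourhood induces a subgraph of minimum degree at least $d$. Whiteley's vertex-splitting lemma [12] reduces Theorem A to the following statement.

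**Theorem B** (Nevo [11] for $d\le3$; Albar and Gonçalves [1] for $d=4,5$). *For $1\le d\le5$, every $d$-rich graph has a $K_{d+2}$ minor.*

### Previous proofs

For $r=6$, Nevo uses Mader's bound [10] on the number of edges of a $K_r$-minor-free graph to find a vertex of degree at most 7. Wagner's structure theorem shows that its neighbourhood is planar, and a case analysis shows that it is a triangulation. He deduces that a 4-rich graph has a $K_6$ minor or is a clique sum. Clique sums are then handled by a gluing theorem of Asimow and Roth. Nevo asks for a proof that avoids Mader's theorem and yields it as a corollary.

Albar and Gonçalves remove the clique-sum alternative [1, §2]. They use Mader's and Wagner's theorems, a theorem of Chen and Kanevsky on generating 4-connected graphs, and four further lemmas. For $d=5$ they use Mader's theorem for $K_7$ and a computer analysis of 22 possible neighbourhoods [1, §3]. These are the simplest earlier proofs I know. The paper [1] also has a refinement of Theorem B concerning vertices of small degree, and results on $K_8$ minors, which are not reproved here.

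### What is new

The statements are known. The contribution is the proofs.

1. Theorem B for $d\le4$ is proved in one paragraph (Lemma 2), from the fact that minimum degree 3 forces a $K_4$ minor. The argument uses no edge count, vertex of small degree, planarity or clique sums. **Section 2 alone is a complete proof of Nevo's main theorem**, including proofs of the two classical lemmas it needs.
2. The same argument gives Nevo's versions for symmetric and exterior algebraic shifting (Section 3).
3. The case $r=7$ is proved by hand and without Mader's theorem, which becomes a corollary for all $r\le7$ (Section 4).

The reduction of Theorem A to a statement about triangles is Nevo's. Growing a connected set to serve as a branch set goes back to Mader [9] and to Duchet and Meyniel [4]. The proof of Lemma 1 shortens an argument of Illingworth and Wood [6, Theorem 7]. The proof of Lemma 3 is the standard one.

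### Notation

For a vertex set $B$, let $N(B)$ be the set of vertices outside $B$ with a neighbour in $B$, and let $N[B]=B\cup N(B)$. The set $B$ is *connected* if it is nonempty and induces a connected subgraph. It is *dominating* if $N[B]=V$. A $K_t$ minor is given by $t$ disjoint connected sets, called *branch sets*, with an edge between every two of them.

## 2. The proof for $r\le6$

**Lemma 1** (Hadwiger [5], Dirac [3]). *For $0\le k\le3$, every nonempty graph $H$ of minimum degree at least $k$ has a $K_{k+1}$ minor.*

*Proof.* For $k=0,1,2$, the graph contains a vertex, an edge or a cycle, respectively. Let $k=3$, and assume that $H$ is connected. Deleting one vertex leaves a graph with a cycle. So there is a maximal connected set $C$ such that $H-C$ contains a cycle $Z$. By maximality, every vertex of $N(C)$ lies on every cycle of $H-C$.

Take $x\in N(C)$. Then $H-C-x$ is a forest with at least two vertices, so it has two vertices $y,z$ of degree at most 1. They have degree at least 3 in $H$, so they lie in $N(C)$. Thus $x,y,z$ all lie on $Z$. Contract $Z$ to a triangle on $x,y,z$, and contract $C$ to a vertex. ∎

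**Lemma 2.** *For $1\le d\le4$, every $d$-rich graph $G$ has a $K_{d+2}$ minor.*

*Proof.* Assume that $G$ is connected. Grow a connected set $B$ from a single vertex, adding one neighbouring vertex at a time, and stop as soon as $B$ is dominating. Let $x$ be the last vertex put into $B$. Some vertex $v\notin B$ has $x$ as its only neighbour in $B$: if $B=\{x\}$ take any other vertex, and otherwise take any $v\notin N[B\setminus\{x\}]$. Since $G[N(v)]$ has minimum degree at least $d$, the graph $H=G[N(v)]-x$ is nonempty and has minimum degree at least $d-1$. By Lemma 1 it has a $K_d$ minor. Now $H$ is disjoint from $B$, the vertex $v$ is adjacent to all of $H$, and $B$ is dominating. So adding the branch sets $\{v\}$ and $B$ gives a $K_{d+2}$ minor. ∎

**Lemma 3** (Whiteley [12]). *Let $uv$ be an edge of $G$ that lies in at most $d-1$ triangles. If the contraction $G/uv$ is generically $d$-stress free, then so is $G$.*

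*Proof.* Let $o$ be the contracted vertex, and let $W=N(u)\cap N(v)$. Since $|W|\le d-1$, we can choose a placement $q$ of $G/uv$ with no nonzero stress, and a vector $z$, such that $z$ and the vectors $q_w-q_o$ $(w\in W)$ are linearly independent. Place $G$ by

$$p_u=q_o,\qquad p_v=q_o+tz,\qquad p_a=q_a\quad(a\ne u,v).$$

In (1), the edge $uv$ contributes $t\omega_{uv}z$ at $u$ and $-t\omega_{uv}z$ at $v$. Drop the factor $t$ from these two terms, and call the resulting system $L_t$. For $t\ne0$ this only rescales one unknown. Having only the zero solution is an open condition on $t$, so it suffices to verify it for $L_0$.

Let $\omega$ solve $L_0$. Add the equations at $u$ and $v$, so that the terms $\pm\omega_{uv}z$ cancel. The resulting system says that $q$ has a stress with weight $\omega_{uw}+\omega_{vw}$ on $ow$ for $w\in W$, and with the inherited weight on every other edge. All these weights are therefore zero. The equation at $u$ now reads

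$$\omega_{uv}z+\sum_{w\in W}\omega_{uw}(q_w-q_o)=0.$$

Hence $\omega_{uv}=0$ and $\omega_{vw}=-\omega_{uw}=0$ for all $w\in W$. So $\omega=0$. ∎

**Proof of Theorem A for $r\le6$.** Let $G$ have no $K_r$ minor, put $d=r-2$, and use induction on the number of vertices. If $G$ has no edges, there is nothing to prove. This covers $r=2$. Otherwise, by Lemma 2, some edge $uv$ lies in at most $d-1$ triangles. The graph $G/uv$ has no $K_r$ minor, so it is generically $d$-stress free by induction. By Lemma 3, so is $G$. ∎

This completes the proof of Nevo's main theorem. The remaining sections give extensions.

## 3. The exterior version and algebraic shifting

A *skew stress* of $p$ is a system of weights $\omega_{ab}=-\omega_{ba}$ on the edges such that $\sum_{b\in N(a)}\omega_{ab}p_b=0$ for every vertex $a$. Following Kalai [7], call $G$ *$d$-acyclic* if some placement in $\mathbb R^d$, and hence a generic one, has no nonzero skew stress.

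As Nevo observed [11], Lemma 3 also holds for $d$-acyclicity, and no limit is needed. Choose a placement $q$ of $G/uv$ with no nonzero skew stress and with $q_o$ and the $q_w$ $(w\in W)$ linearly independent. Put $p_u=p_v=q_o$ and $p_a=q_a$ otherwise. Given a skew stress of $p$, add the equations at $u$ and $v$. This produces a skew stress of $q$ as before, which must vanish. The equation at $u$ becomes

$$\omega_{uv}q_o+\sum_{w\in W}\omega_{uw}q_w=0,$$

and again $\omega=0$. So the induction in Section 2 also proves Theorem A with "$(r-2)$-acyclic" in place of "generically $(r-2)$-stress free".

**Corollary 4** (Nevo [11]). *Let $\Delta$ be symmetric or exterior algebraic shifting in characteristic zero, and let $2\le r\le6$. If $\{r-1,r\}\in\Delta(G)$, then $G$ has a $K_r$ minor.*

*Proof.* We recall the needed direction of the standard translation [7, 8]. Let $G$ have no $K_r$ minor, and put $d=r-2$. Let $y_i=\sum_a\alpha_{ia}x_a$ be a generic basis of linear forms in the symmetric or exterior face ring of $G$. For a linear functional $\varphi$ on the degree-two part, put $\omega_{ab}=\varphi(x_ax_b)$. This is zero when $a$ and $b$ are distinct and nonadjacent.

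In the exterior case, $\{d+1,d+2\}\in\Delta(G)$ means that $y_{d+1}y_{d+2}$ lies outside the span of the $y_iy_j$ with $i\le d$. If $\varphi$ vanishes on that span, then $\varphi(x_ay_i)=0$ for all $a$ and all $i\le d$. So $\omega$ is a skew stress of the generic placement $p_a=(\alpha_{1a},\dots,\alpha_{da})$, and $\varphi=0$.

In the symmetric case, $\{d+1,d+2\}\in\Delta(G)$ means that $y_{d+2}^2$ lies outside the span of the $y_iy_j$ with $i\le d+1$. Rescale the variables so that $y_{d+1}=\sum_a x_a$. The placement $p$, defined as above from the rescaled coefficients, is still generic. If $\varphi$ vanishes on the span, then $\varphi(x_ay_{d+1})=0$ gives $\omega_{aa}=-\sum_{b\in N(a)}\omega_{ab}$. The equations $\varphi(x_ay_i)=0$ for $i\le d$ then become (1), so $\varphi=0$.

In both cases the span is the whole degree-two part. Hence $\{d+1,d+2\}\notin\Delta(G)$. ∎

## 4. The case $r=7$ and Mader's theorem

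Lemma 3 and its skew version hold for every $d$. So Theorem A, its acyclic version and Corollary 4 all extend to $r=7$ once Theorem B is proved for $d=5$. We need one standard observation.

**Lemma 5.** *Let $n\ge d\ge1$. Every graph with $n$ vertices and more than $dn-\binom{d+1}2$ edges has a $d$-rich minor.*

*Proof.* At $n=d$ the bound equals $\binom d2$, so the hypothesis forces $n>d$, and the graph has an edge. If the graph is not $d$-rich, contract an edge lying in at most $d-1$ triangles. This loses one vertex and at most $d$ edges, so the hypothesis persists. Apply induction. ∎

**Proof of Theorem B for $d=5$.** Suppose that $G$ is 5-rich and has no $K_7$ minor, with $|V|+|E|$ minimum. Then $G$ is connected, and no proper minor of $G$ is 5-rich. By Lemma 5:

> $(\ast)$ Every proper minor of $G$ with $n\ge5$ vertices has at most $5n-15$ edges.

Call a vertex *low* if its degree is at most 9. We record three facts.

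- **(a)** *There is a low vertex.* Applying $(\ast)$ to $G$ minus an edge gives $|E|<5|V|$.
- **(b)** *No vertex is adjacent to all the others.* Deleting such a vertex would leave a 4-rich graph. That graph has a $K_6$ minor by Lemma 2, so $G$ would have a $K_7$ minor.
- **(c)** *Every vertex $v$ has degree at least 7, and if equality holds then $N(v)$ contains three disjoint nonadjacent pairs.* The graph $G[N(v)]$ has minimum degree at least 5 and no $K_6$ minor, so it has at least seven vertices. If it has exactly seven, its non-edges form a matching. There must be three of them, because $K_7$ minus two disjoint edges $ab,a'b'$ becomes $K_6$ on contracting $aa'$.

*Step 1: an extremal choice.* This step is in the spirit of the moplexes of Berry and Bordat [2] and of the minimal-component argument in [1].

Choose a connected set $C$ and the vertex set $D$ of a component of $G-N[C]$, such that $D$ contains a low vertex and $|D|$ is minimum. Such a pair exists by (a) and (b). Let $X$ be the set of low vertices in $D$, and let $S=N(D)$. Note that $S\subseteq N(C)$. We claim that

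$$\text{every }v\in X\text{ is adjacent to all other vertices of }X\cup S. \tag{2}$$

Suppose that $y\in S$ is not adjacent to $v$. Replace $C$ by $C\cup\{y\}$. The new component containing $v$ lies in $D$ and omits the neighbours of $y$ in $D$, contradicting minimality. So every vertex of $X$ is adjacent to all of $S$.

Now suppose that $u\in X\setminus\{v\}$ is not adjacent to $v$. Replace $C$ by $\{u\}$. Since $S\subseteq N(u)$, the new component containing $v$ lies in $D\setminus\{u\}$, again a contradiction. This proves (2).

*Step 2: a count.* Form a minor $G'$ from $G[C\cup S\cup D]$ by contracting $C$ to a vertex $c$. Let it have $n'$ vertices and $e'$ edges. Put $s=|S|$ and $k=|X|\ge1$. Choose $v\in X$ of least degree $m$, so that $m\in\{7,8,9\}$.

In $G'$, the vertex $c$ has degree $s$, and the vertices of $D$ keep their degrees. Each $y\in S$ has degree at least 7 in $G'$: it is adjacent to $c$, to $v$, and to five common neighbours of $y$ and $v$, which lie in $D\cup S$. Since the vertices of $D\setminus X$ have degree at least 10,

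$$10n'-2e'=\sum_{w\in V(G')}\bigl(10-\deg_{G'}w\bigr)\le(10-s)+3s+(10-m)k=10+T,$$

where $T=2s+(10-m)k$. By (2), $X\cup S\subseteq N[v]$, so $s+k\le m+1$.

- If $m=9$, then $T=2(s+k)-k\le19$.
- If $m=8$, then $T=2(s+k)\le18$.
- If $m=7$, give weight 3 to the vertices of $X$, weight 2 to those of $S$, and weight 0 to all others. Then $T$ is the total weight of the eight vertices of $N[v]$. By (2), a nonadjacent pair has weight at most 4. By (c), $T\le3\cdot4+2\cdot3=18$.

Thus $10n'-2e'<30$, that is, $e'>5n'-15$. Also $n'\ge|N[v]|\ge8$. By $(\ast)$, $G'$ is not a proper minor of $G$. So $C$ is a single vertex $c$, and $N(c)=S$.

*Step 3: the minor.* Since $S=N(c)$, the graph $G[S]$ has minimum degree at least 5, and $s\ge7$. Since $S\subseteq N(v)$, we have $s\le9$. So the number of edges of $G[S\cup\{c,v\}]$ is at least

$$\tfrac52s+2s>5(s+2)-15.$$

By $(\ast)$, $V=S\cup\{c,v\}$.

Take $y\in S$. It is adjacent to $c$ and $v$, so by (b) it has a non-neighbour $x\in S\setminus\{y\}$. The graph $G[N(y)]-c-v$ is nonempty, has its vertices in $S\setminus\{x,y\}$, and has minimum degree at least 3. By Lemma 1 it has a $K_4$ minor. Adding the branch sets $\{y\}$, $\{v\}$ and $\{c,x\}$ gives a $K_7$ minor of $G$, a contradiction. ∎

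Theorems A and B are now proved in full.

**Corollary 6** (Mader [10]). *For $3\le r\le7$, a graph with $n\ge r-2$ vertices and no $K_r$ minor has at most $(r-2)n-\binom{r-1}2$ edges.*

*Proof.* Combine Lemma 5 and Theorem B with $d=r-2$. ∎
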